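# Jointly Optimal Sampling and Remote Estimation over an Unreliable Channel with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sensor samples a diffusion process and sends the samples over a channel that delays and drops packets. Pan, Sun and Shroff proved that a threshold rule is the best sampler for the scalar Wiener process with squared error, for a fixed estimator and a channel with i.i.d. delays and losses. They left Markovian delays and Markovian losses open. We solve the problem for every stationary ergodic channel, and we optimize the estimator together with the sampler. The optimal sampler transmits when the error reaches a threshold that depends only on the channel history and is given by an index formula. The optimal estimator extrapolates the last delivered sample. The result holds over all causal policies, with or without a sampling rate constraint, for isotropic Wiener and Ornstein–Uhlenbeck sources in any dimension and a broad class of error penalties. Our moment condition is necessary as well as sufficient. We also show that joint optimality can fail if the receiver observes the times of lost packets.

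## 1 Introduction

A remote monitor knows a physical process only through the samples that reach it. If every transmission occupies the channel for a while and may fail, the sensor faces a tradeoff. A sample sent now may carry little news, and it blocks a more useful sample that could be sent shortly afterwards. On real links, long delays and losses come in bursts, so the right choice depends on the recent behavior of the channel. The monitor has a choice too, since the absence of a packet tells it something about the process. This paper determines the best pair of choices.

### 1.1 Related Works

**Continuous-time sampling over i.i.d. channels.** Sun, Polyanskiy and Uysal [1] found the optimal sampler of the Wiener process for a lossless channel with i.i.d. delays. Ornee and Sun [2, 3] treated stable and unstable Ornstein–Uhlenbeck processes, and Tsai and Wang [4] treated two-way delay.

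The closest work is that of Pan, Sun and Shroff [5], who added i.i.d. losses independent of the delays. They proved that a constant threshold is optimal and obtained it as a limit of free-boundary problems. They assume that delays are bounded away from zero and that waiting times are dominated by a stopping time with a moment bound. They impose no rate constraint, and they list Markovian losses and Markovian delays as two open directions. In [1, 2, 5], the estimator is fixed and makes no use of silence.

**Joint design of the sampler and the estimator.** In discrete time, majorization arguments show that symmetric thresholds and a simple predictor are jointly optimal [6, 7]. Slotted models with Markovian drops or fading are solved in [8, 9], and slotted models with loss and delay are studied in [10]. Guo and Kostina [11] proved joint optimality in continuous time for a channel with neither delay nor loss. In our setting, a lost packet blocks the sensor while the error keeps moving. This leads to a multiple stopping problem with refraction periods, in the sense of [12].

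**Signal-agnostic sampling.** If the sampler does not observe the source, the problem reduces to minimizing a function of the age of information. That problem is solved for Markovian delays in [13] and for i.i.d. losses with two-way delay in [14].

### 1.2 Our Contributions

- We find the optimal sampler for every stationary ergodic channel (Theorems 1 and 2). Delays, feedback delays and losses may be arbitrarily dependent, and the channel state may be hidden. This settles both open directions of [5].
- We prove that this sampler and the last-sample estimator are jointly optimal when lost packets are invisible to the receiver. Theorem 3 shows that this proviso cannot be dropped.
- We remove the lower bound on delays and the restriction on policies in [5]. We also allow a rate constraint, vector Gauss–Markov sources and general penalties, and we determine exactly when the optimum is finite.

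The proof attaches a multiplier to each constraint of the form "packet $i$ waits for the feedback on packet $i-1$". These multipliers turn out to be increasing functions of the error. This yields the thresholds, and it lets us apply rearrangement inequalities to each packet separately.

Several ingredients are borrowed. Rearrangement was used for remote estimation in [6, 7, 11], and the linearization over an epoch follows [1, 5, 15]. Lemma 4(c) is a form of parabolic symmetrization [16]. The kernel $Q_t$ below is an intertwining dual in the manner of [17], and the index has the form introduced by Gittins [18].

## 2 Model and Formulation

### 2.1 System Model

The source is the $\mathbb R^d$-valued process
$$dX_t=\theta X_t\,dt+dW_t,\qquad X_0=0,$$
where $W$ is a standard Wiener process and $\theta\in\mathbb R$. An error $x$ costs $\ell(x)=\ell(|x|)$ per unit time. The penalty $\ell$ is finite, nonnegative, nondecreasing and not constant on $(0,\infty)$, and $\ell(2r)\le c(1+\ell(r))$ for some constant $c$. Examples are all positive powers of $|x|$ and the outage penalty $1\{|x|>1\}$.

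Packet $i$ is sent at time $S_i$. Its fate is described by $\xi_i=(Y_i,B_i,F_i,O_i)$, where $0\le Y_i\le B_i$ and $F_i\in\{0,1\}$.

- If $F_i=0$, the packet arrives at $D_i=S_i+Y_i$. If $F_i=1$, nothing arrives.
- At time $S_i+B_i$, the sampler learns $\xi_i$ and may send again.
- $O_i$ is optional side information, such as a channel state, in a standard Borel space.

The sequence $\xi=(\xi_i)_{i\in\mathbb Z}$ is independent of $W$. It is stationary and ergodic under a law $\mathbb P^{\rm s}$, with
$$b=\mathbb E^{\rm s}[B_0]\in(0,\infty),\qquad p=\mathbb P^{\rm s}(F_0=0)>0.$$
We start the clock at a successful sample. Thus $S_0=0$, and we work under $\mathbb P=\mathbb P^{\rm s}(\,\cdot\mid F_0=0)$.

The channel history before packet $i$ is $\mathcal H_i=\sigma(\xi_k:k<i)$. Samplers with finite memory are discussed in Section 4.7. Conditional expectations given $\mathcal H_i$ are always computed from one fixed regular conditional law of the next record given the past.

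Let $0=n_0<n_1<\cdots$ be the indices of the successful packets, and put $M=n_1$. *Epoch $j$* consists of packets $n_j+1,\dots,n_{j+1}$. We use two standard facts about induced transformations [19]. The shift by $M$ preserves $\mathbb P$ and is ergodic. Also, if $\phi_i$ is a fixed function, bounded below, of the sequence shifted by $i$, then Kac's formula holds:
$$\mathbb E\sum_{i=1}^M\phi_i=p^{-1}\,\mathbb E^{\rm s}[\phi_1].\tag{1}$$

### 2.2 Sampling Times, Estimators and Problem Formulation

Let $U$ be an independent random seed. A *sampler* is any sequence of times $S_i\in[S_{i-1}+B_{i-1},\infty]$ such that $S_i$ is a stopping time of the augmented filtration of $W$, enlarged at time $0$ by $U$ and $\mathcal H_i$.

An *estimator* is any process such that, on $[D_{n_j},D_{n_{j+1}})$, the value $\hat X_t$ is a measurable function of $j$, $t$, $U$, the whole sequence $\xi$, the time $S_{n_j}$, and the path of $W$ up to $S_{n_j}$. We put $\hat X_t=0$ before $D_0$. This class contains every causal function of the contents and arrival times of the delivered packets. In particular, it contains the conditional mean that takes silence into account.

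A *scheme* is a sampler together with an estimator. It is *feasible* if
$$\limsup_{T\to\infty}\frac1T\,\#\{i:S_i\le T\}\le f\quad\text{a.s.}$$
No sampler has a rate above $1/b$. We may therefore take $0<f\le1/b$, where $f=1/b$ means that there is no constraint. The problem is
$$\ell_{\rm opt}=\inf_{\text{feasible schemes}}\ \limsup_{T\to\infty}\frac1T\,\mathbb E\int_0^T\ell(X_t-\hat X_t)\,dt.\tag{2}$$

Given $\mathcal H_i$-measurable thresholds $w_i\ge0$, the *threshold scheme* is
$$\begin{aligned}
S_i&=\inf\{t\ge S_{i-1}+B_{i-1}:\ |X_t-e^{\theta(t-S_{n_j})}X_{S_{n_j}}|\ge w_i\},&& n_j<i\le n_{j+1},\\
\hat X_t&=e^{\theta(t-S_{n_j})}X_{S_{n_j}},&& D_{n_j}\le t<D_{n_{j+1}}.
\end{aligned}\tag{3}$$
The problem of [5] has $d=1$, $\theta=0$, $\ell(x)=x^2$, an i.i.d. channel with $B_i=Y_i\ge\epsilon$, no rate constraint, and the estimator in (3).

## 3 Main Results

### 3.1 The Thresholds

Let $\zeta$ be standard normal in $\mathbb R^d$, and let $s_t^2=\int_0^te^{2\theta r}dr$. Define
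$$P_tg(x)=\mathbb E\,g(e^{\theta t}x+s_t\zeta),\qquad K_yg=\int_0^yP_tg(0)\,dt.$$
Let $k_i$ be the first successful index that is at least $i$, and put
$$\Lambda_i=B_i+\dots+B_{k_i-1}+Y_{k_i},\qquad L=B_0+\Lambda_1.$$
Thus $L$ is the delivery time of packet $M$ if the sampler never waits. By (1), $\mathbb EL<\infty$. The relevant moment condition is
$$\mathbb E[K_L\ell]<\infty.\tag{4}$$
For the Wiener process with squared error, it reads $\mathbb EL^2<\infty$.

The semigroup $P_t$ is symmetric with respect to $m(dx)=e^{\theta|x|^2}dx$. Let $\mathcal B_r$ be the centered ball of radius $r$. Let $\mathcal C$ be the class of radial functions that are bounded below and nondecreasing in $|x|$, with the value at the origin taken to be the radial limit. For $g\in\mathcal C$, define
$$\bar g(r)=\frac1{m(\mathcal B_r)}\int_{\mathcal B_r}g\,dm,\qquad \Gamma g(x)=g(x)\,1\{\bar g(|x|)>0\}.$$
Put $\ell_\infty=\lim_{r\to\infty}\bar\ell(r)\in(0,\infty]$.

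Fix $\beta\in[0,\ell_\infty)$. Starting from $a_i^{(0)}=-\beta$, iterate
$$a_i^{(n+1)}=\mathbb E\Big[(1-F_i)(P_{Y_i}\ell-\beta)+F_i\,P_{B_i}\Gamma a^{(n)}_{i+1}\ \Big|\ \mathcal H_i\Big].\tag{5}$$
We show below that the limit $a_i$ exists. The threshold for packet $i$ is
$$v_i(\beta)=\inf\{r>0:\bar a_i(r)>0\}.$$

These thresholds have a description by an index that does not involve $\beta$. The function $P_t1_{\mathcal B_r}$ is radial and decreases to zero, so it is a mixture of indicators of balls. Hence there is a Markov kernel $Q_t$ on $(0,\infty)$ with
$$\frac{P_t1_{\mathcal B_r}}{m(\mathcal B_r)}=\int\frac{1_{\mathcal B_s}}{m(\mathcal B_s)}\,Q_t(r,ds).\tag{6}$$
For the scalar Wiener process, differentiation gives the three-dimensional Bessel kernel
$$Q_t(r,ds)=\frac sr\,[\varphi_t(s-r)-\varphi_t(s+r)]\,ds,$$
where $\varphi_t$ is the $\mathcal N(0,t)$ density.

Given $\xi$, run a Markov chain from $R_i=r$. Draw $R_{k+1}$ from $Q_{B_k}(R_k,\cdot)$ if $F_k=1$, and from $Q_{Y_k}(R_k,\cdot)$ if $F_k=0$. Define
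$$I_i(r)=\sup_\sigma\frac{\mathbb E[\bar\ell(R_{k_i+1})\,1\{k_i\le\sigma\}\mid\mathcal H_i]}{\mathbb P(k_i\le\sigma\mid\mathcal H_i)}.$$
The supremum is over bounded random indices $\sigma\ge i$ for which the denominator is positive and $\{\sigma=k\}$ is determined by $\mathcal H_{k+1}$ and $R_i,\dots,R_{k+1}$.

**Theorem 1.** *Assume (4). The iterates (5) increase to finite functions $a_i\in\mathcal C$ that form a fixed point of (5), and*
$$\bar a_i=\mathbb E\big[(1-F_i)(Q_{Y_i}\bar\ell-\beta)+F_i\,Q_{B_i}(\bar a_{i+1})^+\ \big|\ \mathcal H_i\big].\tag{7}$$
*Moreover, $I_i\ge\bar\ell$ and*
$$v_i(\beta)=\inf\{r>0:I_i(r)>\beta\}.$$
*In particular, $v_i(\beta)$ is nondecreasing and right-continuous in $\beta$, and it is at most the finite constant $\bar v(\beta)=\inf\{r:\bar\ell(r)>\beta\}$.*

### 3.2 The Jointly Optimal Scheme

Put $\kappa(r)=2r^{1-d}e^{-\theta r^2}\int_0^rs^{d-1}e^{\theta s^2}ds$, which equals $2r/d$ when $\theta=0$. Define
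$$\lambda_i=\Gamma a_i,\qquad u_i(x)=\int_{|x|}^\infty\min\{\bar a_i(r),0\}\,\kappa(r)\,dr,\qquad h(\beta)=\mathbb E^{\rm s}\big[u_1(0)+K_{B_0}\lambda_1\big].\tag{8}$$

Call the channel *regular* if, for some $k\ge1$ and $\epsilon>0$,
$$\mathbb P^{\rm s}\big(B_{-k}+\dots+B_{-1}\ge\epsilon\ \big|\ (Y_i,B_i,F_i)_{i\ge0}\big)\ge\epsilon\quad\text{a.s.}$$
All i.i.d. channels are regular, as are all channels with $B_i$ bounded away from zero. So is every channel modulated by an irreducible finite Markov chain, hidden or not, as one sees by reversing the chain.

For other channels we use a *start-up correction*: replace $w_i$ by $1$ whenever $B_0+\dots+B_{i-1}<bi/2$. Almost surely, this changes only finitely many thresholds.

**Theorem 2.** *If (4) fails, then $\ell_{\rm opt}=\infty$. If (4) holds, then $h$ is continuous, concave and strictly decreasing, and it has a unique root $\beta_0\in[0,\ell_\infty)$. Choose $\beta$ and $w_i$ as follows.*

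- *If the threshold scheme with thresholds $v_i(\beta_0)$ is feasible, take $\beta=\beta_0$ and $w_i=v_i(\beta_0)$.*
- *Otherwise, there exist $\beta\in(\beta_0,\ell_\infty)$ and $\omega\in[0,1]$ for which the thresholds $w_i=\omega v_i(\beta)+(1-\omega)v_i(\beta-)$ give sampling rate exactly $f$. Take these.*

*Then*
$$\ell_{\rm opt}=\beta+f\,h(\beta),$$
*and the following statements hold.*

*(a) Every feasible scheme satisfies $\liminf_{T\to\infty}T^{-1}\mathbb E\int_0^T\ell(X_t-\hat X_t)\,dt\ge\beta+fh(\beta)$.*

*(b) The threshold scheme (3) is feasible, and its time-average penalty converges to $\beta+fh(\beta)$ almost surely.*

*(c) If the channel is regular, the convergence also holds in mean, so (3) attains the infimum in (2). For every channel, (3) with the start-up correction attains it.*

Without a rate constraint, the optimal value is simply the root of $h$. The weight $\omega$ matters only in the degenerate case where some $a_i$ vanishes on a ball (Lemma 3).

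The next corollary covers the two cases left open in [5].

**Corollary 1.** *Assume (4).*

*(a) Suppose the law of $\xi_i$ given $\mathcal H_i$ depends only on $O_{i-1}$. Then the optimal threshold is a function of $O_{i-1}$. For the scalar Wiener process with squared error, $\bar a_i(r)=\psi(O_{i-1},r)$, where $\psi$ is obtained by iterating, from $-\beta$,*
$$\psi(o,r)=\mathbb E\Big[(1-F_1)\Big(\frac{r^2}3+Y_1-\beta\Big)+F_1\int\psi(O_1,s)^+\,Q_{B_1}(r,ds)\ \Big|\ O_0=o\Big].$$

*(b) Suppose the losses form a Markov chain with $\alpha_s=\mathbb P^{\rm s}(F_1=1\mid F_0=s)<1$, the pairs $(Y_i,B_i)$ are i.i.d. and independent of the losses, and $O_i=F_i$. Then two thresholds suffice. If $\alpha_1\ge\alpha_0$, the threshold after a loss is at most the threshold after a success.*

*(c) If there are no losses, $\theta=0$ and $\ell(x)=|x|^2$, then for any delay process*
$$v_i(\beta)^2=\frac{d+2}{d}\big(\beta-d\,\mathbb E[Y_i\mid\mathcal H_i]\big)^+.$$

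*Proof.* Parts (a) and (c) follow by substitution in (5) and (7). In (b), the function $\psi(s,\cdot)$ has the sign of
$$\mathbb E\,Q_Y\bar\ell-\beta+\frac{\alpha_s}{1-\alpha_s}\,\mathbb E\,Q_B\psi(1,\cdot)^+,$$
and this expression is at least as large for $s=1$ as for $s=0$. ∎

### 3.3 When the Receiver Observes Losses

In [5], the receiver learns of a failed packet at time $S_i+Y_i$. The estimator used there ignores these times, so Theorem 2 applies to it. An estimator that uses them can do strictly better, because timing can carry data [20].

**Theorem 3.** *Consider the scalar Wiener process with squared error, constant delays $B_i=Y_i=y>0$, i.i.d. losses of probability $\alpha$, and no rate constraint. Let $e_\alpha$ be the optimum in (2). For $0<\alpha<1$ we have $e_\alpha>e_0$. If the estimator also observes the times $S_i+y$ of lost packets, then mean square errors arbitrarily close to $e_0$ are achievable.*

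## 4 Proof of Main Results

Section 4.1 constructs the thresholds, and Section 4.2 proves three rearrangement inequalities. Section 4.3 combines them to solve a single epoch. Section 4.4 chooses $\beta$, and Section 4.5 passes to the long-run average. Section 4.6 proves Theorem 3.

Write
$$C_j=\int_{D_{n_j}}^{D_{n_{j+1}}}\ell(X_t-\hat X_t)\,dt,\qquad C=C_0.$$
We need two technical lemmas, which are proved in Appendix A.

**Lemma 1.** *For $R>0$, let $\gamma_R(t)=\mathbb E\,\ell\big(\max\{1,e^{\theta t}\}R+s_t|\zeta|\big)$. There is a constant $c_R$ such that $\gamma_R(t)\le c_R(1+K_t\ell)$ and $\int_0^t\gamma_R\le c_R(t+K_t\ell)$ for all $t\ge0$.*

**Lemma 2.** *Assume (4), and consider threshold schemes whose thresholds are at most $R$.*

*(a) $C$ and $S_M$ are pathwise nondecreasing in the thresholds, and $\mathbb E[C+S_M\mid\xi]\le c_R'(M+L+K_L\ell)$ for a constant $c_R'$.*

*(b) $\mathbb EC$ and $\mathbb ES_M$ are continuous under almost sure convergence of the thresholds.*

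### 4.1 Construction of the Thresholds

We first record some properties of the operators. A convolution of radially nonincreasing functions is radially nonincreasing, so $P_t$ preserves $\mathcal C$.

For finite $g\in\mathcal C$, the average $\bar g$ is continuous, nondecreasing and at most $g$. It follows that
$$\Gamma g\in\mathcal C,\qquad 0\le\Gamma g\le g^+,\qquad \overline{\Gamma g}=(\bar g)^+.$$
The map $\Gamma$ preserves order. It also commutes with increasing limits, because the inequality in its definition is strict.

The symmetry of $P_t$ and (6) give $\overline{P_tg}=Q_t\bar g$. Finally, $Q_t\bar\ell\ge\bar\ell$, since
$$m(\mathcal B_r)\,(Q_t\bar\ell-\bar\ell)(r)=\int(\ell-\ell(r))\,(P_t1_{\mathcal B_r}-1_{\mathcal B_r})\,dm$$
and the integrand is nonnegative.

*Proof of Theorem 1.* By induction, $a_i^{(n)}$ lies in $\mathcal C$, increases with $n$, and satisfies
$$-\beta\le a_i^{(n)}\le\mathbb E[P_{\Lambda_i}\ell\mid\mathcal H_i].\tag{9}$$
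Let $L_j$ be the analogue of $L$ for epoch $j$. Since $\Lambda_i\le\max_{j<i}L_j$, Lemma 1 and (4) show that the right side of (9) is almost surely finite at every $x$. Monotone convergence gives the fixed point, and averaging over balls gives (7).

The averaged iteration is the backward induction for a finite-horizon stopping problem. After each loss, one either quits with reward $0$ or tries another packet. A success of packet $k$ pays $\bar\ell(R_{k+1})-\beta$. Letting the horizon grow gives
$$\bar a_i(r)=\sup_\sigma\mathbb E\big[(\bar\ell(R_{k_i+1})-\beta)\,1\{k_i\le\sigma\}\ \big|\ \mathcal H_i\big],\tag{10}$$
where the supremum is over all bounded stopping indices $\sigma\ge i$. Thus $\bar a_i(r)>0$ if and only if $I_i(r)>\beta$. Taking a large constant $\sigma$ and using $Q_t\bar\ell\ge\bar\ell$ gives $I_i\ge\bar\ell$. The remaining claims follow from the formula for $v_i$. ∎

Let $\mathcal L=\frac12\Delta+\theta x\cdot\nabla$ be the generator of $X$, and set $v_i(0-)=v_i(0)$.

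**Lemma 3.** *The function $u_i$ lies in $\mathcal C$, has a Lipschitz gradient, and satisfies $\mathcal Lu_i=\lambda_i-a_i$ almost everywhere. Moreover,*
$$-\beta\int_0^{\bar v(\beta)}\kappa(r)\,dr\le u_i\le0,\qquad u_i(x)=0\ \text{ for }|x|\ge v_i(\beta-).$$

*Proof.* The function $a_i-\lambda_i$ is bounded, has compact support, and has ball average $\min\{\bar a_i,0\}$. On radial functions,
$$\mathcal Lu=\tfrac12r^{1-d}e^{-\theta r^2}\big(r^{d-1}e^{\theta r^2}u'\big)'.$$
Together with (8), these facts give every claim, with $v_i(\beta)$ in place of $v_i(\beta-)$.

Now suppose $v_i(\beta-)<v_i(\beta)$. By (10), $\bar a_i(r)$ is $1$-Lipschitz in $\beta$, so it vanishes for $r$ between these two values. A nondecreasing function whose ball averages vanish on an interval must vanish below the right endpoint of that interval. Hence $a_i=0$ for $|x|<v_i(\beta)$, and $u_i\equiv0$. ∎

Dynkin's formula applies to $u_i$ at integrable stopping times. This follows by mollification, because $X_t$ has a density for $t>0$.

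### 4.2 Rearranged Occupation Measures

For a sub-probability density $\nu$ on $\mathbb R^d$, let $\nu^*$ be its symmetric decreasing rearrangement with respect to Lebesgue measure. Write $\langle\nu,g\rangle=\int\nu g\,dx$, and let $\nu P_t$ be the density obtained by running $X$ for time $t$ from $\nu$. Rearrangement preserves mass and pointwise order. For $g\in\mathcal C$ and $z\in\mathbb R^d$, we have
$$\langle\nu,g(\cdot-z)\rangle\ge\langle\nu^*,g\rangle,\qquad\langle(\nu P_t)^*,g\rangle\ge\langle\nu^*,P_tg\rangle.\tag{11}$$

To see this, write $g$ as a constant plus a mixture of indicators of complements of balls. The first inequality then follows from
$$\int_{\mathcal B_r}\nu^*=\sup_{|A|=|\mathcal B_r|}\int_A\nu .$$
For the second, we use the Riesz inequality [21, Theorem 3.7]: for nonnegative functions vanishing at infinity, $\iint g_1(x)g_2(x-y)g_3(y)\,dx\,dy$ does not decrease when all three are rearranged. The density $\nu P_t$ is a dilate of $\nu$ convolved with a centered isotropic Gaussian. Hence $\int_A\nu P_t\le\int_{\mathcal B_r}\nu^*P_t$ whenever $|A|=|\mathcal B_r|$, and we take the supremum over $A$.

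Let $S$ be an integrable stopping time of $X$. For $t>0$, let $\nu_t$ be the density of $\mathbb P(X_t\in dx,\ S>t)$. Define
$$N_S(g)=\int_0^\infty\langle\nu_t^*,g\rangle\,dt.$$
Thus $N_S$ is an absolutely continuous measure of mass $\mathbb ES$.

**Lemma 4.** *Let $g\in\mathcal C$ be nonnegative.*

*(a) For every deterministic measurable path $z_t$, we have $\mathbb E\int_0^Sg(X_t-z_t)\,dt\ge N_S(g)$.*

*(b) If $y\ge0$ is a constant and $S'\ge S+y$ is an integrable stopping time, then $N_{S'}(g)\ge K_yg+N_S(P_yg)$.*

*(c) For a fixed realization $(a,\lambda,u)$ of $(a_i,\lambda_i,u_i)$, we have $N_S(a-\lambda)\ge u(0)$.*

*Proof.* Part (a) is the first inequality in (11), integrated over time.

For (b), by order preservation we may take $S'=S+y$. For $t<y$, the corresponding density is the full Gaussian density of $X_t$, and these times contribute $K_yg$. For $t>y$, the density is $\nu_{t-y}P_y$, and we apply the second inequality in (11).

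For (c), put $\phi(t)=\langle\nu_t^*,u\rangle$. This function is integrable, and $u(0)\le\phi\le0$. Since $\nu_{t+\delta}\le\nu_tP_\delta$ and $u\le0$,
$$\phi(t+\delta)\ge\langle(\nu_tP_\delta)^*,u\rangle\ge\langle\nu_t^*,P_\delta u\rangle.$$
Integrating over $t$ gives
$$N_S(u-P_\delta u)\ge\int_0^\delta\phi(t)\,dt\ge\delta u(0).$$
By Dynkin's formula, $(u-P_\delta u)/\delta=\delta^{-1}\int_0^\delta P_s(a-\lambda)\,ds$. The function $a-\lambda$ is bounded and continuous almost everywhere. The last expression therefore converges to $a-\lambda$ boundedly and almost everywhere as $\delta\downarrow0$, which proves (c). ∎

### 4.3 Solution of the Single-epoch Problem

Define the following function of the channel:
$$\rho=K_{Y_M}\ell-K_{Y_0}\ell+\sum_{i=1}^M\big(u_i(0)+K_{B_{i-1}}\lambda_i\big).$$

**Proposition 1.** *Assume (4), and let $0\le\beta<\ell_\infty$. Then $\rho$ is integrable and $\mathbb E\rho=h(\beta)/p$. For almost every initial history, every scheme with $\mathbb E[S_M\mid\mathcal H_1]<\infty$ satisfies*
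$$\mathbb E[C-\beta S_M\mid\mathcal H_1]\ge\mathbb E[\rho\mid\mathcal H_1].\tag{12}$$
*Equality holds for every threshold scheme with $v_i(\beta-)\le w_i\le v_i(\beta)$.*

*Proof.* Freeze $U$ and the initial history, and write $\mathbb E_1$ for the remaining expectation. We may assume $\mathbb E_1C<\infty$.

Given all of $\xi$, each $S_i$ with $i\le M$ is an integrable stopping time of $X$. Let $N_i$ be its rearranged occupation measure, and put $N_0=0$. The event $\{M\ge i\}$ belongs to $\mathcal H_i$. On this event, $N_i$ is $\mathcal H_i$-measurable, because $S_i$ uses only the channel records before packet $i$.

Given $\xi$, the estimator is a deterministic path until $D_M$, and this path is zero before $Y_0$. Put $G=N_M(P_{Y_M}\ell)$. For $1\le i\le M$ and nonnegative $g\in\mathcal C$, which may depend on $\xi$, Lemma 4 gives
$$\mathbb E_1[C\mid\xi]\ge K_{Y_M}\ell-K_{Y_0}\ell+G,\tag{13}$$
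$$N_i(g)\ge K_{B_{i-1}}g+N_{i-1}(P_{B_{i-1}}g),\tag{14}$$
$$N_i(a_i)\ge u_i(0)+N_i(\lambda_i).\tag{15}$$

By (13), $\mathbb E_1G<\infty$. Iterating (14) gives $N_i(P_{\Lambda_i}\ell)\le G$ on $\{M\ge i\}$. Together with (9), this shows that
$$x_i:=\mathbb E_1\big[1_{\{M\ge i\}}N_i(\lambda_i)\big]\le\mathbb E_1\big[1_{\{M\ge i\}}G\big].$$
Hence $x_i$ is finite and tends to zero.

Now integrate the fixed-point equation for $a_i$ against the $\mathcal H_i$-measurable measure $1_{\{M\ge i\}}N_i$:
$$\mathbb E_1\big[1_{\{M\ge i\}}N_i(a_i)\big]=\mathbb E_1\big[1_{\{M=i\}}(G-\beta S_M)\big]+\mathbb E_1\big[1_{\{M>i\}}N_i(P_{B_i}\lambda_{i+1})\big].$$
Bound the left side below by (15), and the last term above by (14). This gives
$$\mathbb E_1\big[1_{\{M=i\}}(G-\beta S_M)\big]\ge x_i-x_{i+1}+\mathbb E_1\big[1_{\{M\ge i\}}u_i(0)+1_{\{M>i\}}K_{B_i}\lambda_{i+1}\big].$$
Sum over $i$. The terms $u_i(0)$ are uniformly bounded, $\mathbb E_1M<\infty$, and the terms $K_{B_i}\lambda_{i+1}$ are nonnegative, so the summation is justified. Since $x_1\ge K_{B_0}\lambda_1$ by (14), combining the sum with (13) gives (12).

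For the stated threshold schemes, $C$ and $S_M$ are integrable by Lemma 2. Repeat the argument with the ordinary occupation measure
$$\tilde N_i(g)=\mathbb E_1\Big[\int_0^{S_i}g(X_t)\,dt\ \Big|\ \xi\Big]$$
in place of $N_i$. By the Markov property, (14) still holds and (13) is an equality. Relation (14) is an equality for $g=\lambda_i$, because $\lambda_i(X_t)=0$ while the sampler waits to send packet $i$. Relation (15) is an equality by Dynkin's formula, because $u_i(X_{S_i})=0$ by Lemma 3. Hence (12) is an equality.

The negative part of $\rho$ is integrable, so this equality shows that $\rho$ is integrable. Finally, $Y_M$ and $Y_0$ have the same law, and (1) gives $\mathbb E\rho=h(\beta)/p$. ∎

The proposition also applies to later epochs. Let $\mathcal E_j$ be generated by $U$, $n_j$, $(\xi_k)_{k\le n_j}$, $S_{n_j}$ and the path of $W$ up to $S_{n_j}$. By the strong Markov property, the innovation
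$$X_{S_{n_j}+t}-e^{\theta t}X_{S_{n_j}},\qquad t\ge0,$$
is a copy of $X$ independent of $\mathcal E_j$ and $\xi$. By causality, the future channel has the same law given $\mathcal E_j$ as given its own past. Freezing $\mathcal E_j$ therefore turns epoch $j$ into an instance of epoch $0$. If $\rho_j$ denotes the shift of $\rho$ by $n_j$, then for integrable $S_{n_{j+1}}$,
$$\mathbb E\big[C_j-\beta(S_{n_{j+1}}-S_{n_j})\ \big|\ \mathcal E_j\big]\ge\mathbb E[\rho_j\mid\mathcal E_j].\tag{16}$$

### 4.4 Choice of the Parameter

By Proposition 1,
$$h(\beta)/p=\min\,\{\mathbb EC-\beta\,\mathbb ES_M\},\tag{17}$$
where the minimum is over schemes with $\mathbb ES_M<\infty$. Every scheme has $\mathbb ES_M\ge b/p$. Hence $h$ is concave and strictly decreasing, and $h(0)\ge0$.

Let $\tau(\beta)$ be the value of $\mathbb ES_M$ under the thresholds $v_i(\beta)$. By Theorem 1 and Lemma 2, $\tau$ is finite, nondecreasing and right-continuous. Concavity makes $h$ continuous on $(0,\ell_\infty)$. The bound $h(\beta)\ge h(0)-p\beta\tau(\beta)$ gives continuity at $0$.

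The scheme with all thresholds zero has $\mathbb EC=\mathbb E\int_{Y_0}^LP_t\ell(0)\,dt<\infty$ and $\mathbb ES_M=\mathbb E[L-Y_0]$. Since $\ell$ is not constant, $\bar\ell<\ell_\infty$ everywhere. Therefore
$$P_t\ell(0)\le Q_t\bar\ell(1)<\ell_\infty.\tag{18}$$
This scheme thus has $\mathbb EC/\mathbb ES_M<\ell_\infty$. By (17), $h$ takes negative values, and the root $\beta_0$ exists.

Next we show that $\tau(\beta)\to\infty$ as $\beta\uparrow\ell_\infty$. If $\ell_\infty=\infty$, compare with any constant-threshold scheme in (17). This gives $\tau(\beta)\ge\mathbb ES_M-\mathbb EC/\beta$, and the comparison scheme can have arbitrarily large $\mathbb ES_M$.

If $\ell_\infty<\infty$, then (7) and (10) give
$$\bar a_i(r)\le\mathbb E\big[(1-F_i)(Q_{Y_i}\bar\ell(r)-\beta)\mid\mathcal H_i\big]+\ell_\infty-\beta.$$
For each $r$, the right side has a negative limit as $\beta\uparrow\ell_\infty$, provided that $\mathbb P(F_i=0\mid\mathcal H_i)>0$. That condition holds almost surely on $\{M=i\}$. Hence $v_M(\beta)\to\infty$ almost surely, and again $\tau(\beta)\to\infty$.

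We show below that the sampling rate of these threshold schemes is $1/(p\,\mathbb ES_M)$. If $\tau(\beta_0)<1/(pf)$, let $\beta$ be the least value with $\tau(\beta)\ge1/(pf)$. Then $\beta>\beta_0$. By Lemma 2(b), as $\omega$ runs over $[0,1]$, the mean $\mathbb ES_M$ runs continuously from $\tau(\beta-)$ to $\tau(\beta)$. Some $\omega$ therefore gives $\mathbb ES_M=1/(pf)$.

In both cases of Theorem 2, Proposition 1 now yields
$$\frac{\mathbb EC}{\mathbb ES_M}=\beta+fh(\beta),\qquad h(\beta)\le0.\tag{19}$$

### 4.5 From One Epoch to the Long-run Average

**Lower bound for bounded penalties.** Suppose $\ell\le q$ for a constant $q$, so that (4) holds. Fix any $\beta\in[0,\ell_\infty)$, any feasible scheme, and a constant $c>p/b$.

For a horizon $T$, define a modified sampler by $S_0'=0$ and
$$S_i'=\max\{\min(S_i,T),\ S'_{i-1}+B_{i-1}\},$$
and keep the same estimator functions. Nothing changes before time $T$, and every $S'_{n_j}$ is integrable. Let $J$ be the number of indices $0\le j<\lceil cT\rceil$ with $S'_{n_j}<T$. The event $\{j<J\}$ belongs to $\mathcal E_j$ for the modified scheme, so (16) gives
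$$\mathbb E\sum_{j<J}C_j'\ \ge\ \beta\,\mathbb ES'_{n_J}+\mathbb E\sum_{j<J}\rho_j.\tag{20}$$
We estimate the three terms as $T\to\infty$.

1. The modified sampler never waits after $T$, so $D'_{n_J}\le T+L_{J-1}$. The $L_j$ are integrable and identically distributed, so $\mathbb E\max_{j<\lceil cT\rceil}L_j=o(T)$. The left side of (20) is therefore at most $\mathbb E\int_0^T\ell(X_t-\hat X_t)\,dt+o(T)$.

2. We have $S'_{n_j}\ge B_0+\dots+B_{n_j-1}\sim jb/p$ almost surely. Hence $\mathbb P(J=\lceil cT\rceil)\to0$. Outside that event, $S'_{n_J}\ge T$. Thus $\mathbb ES'_{n_J}\ge T-o(T)$.

3. By the ergodic theorem, $n^{-1}\max_{k\le n}|\sum_{j<k}(\rho_j-\mathbb E\rho)|\to0$ almost surely. This also holds in mean, since the expression is dominated by the uniformly integrable averages of $|\rho_j-\mathbb E\rho|$. The last term of (20) is therefore $h(\beta)\,\mathbb EJ/p+o(T)$.

Feasibility and $n_j/j\to1/p$ give $\limsup J/T\le pf$ almost surely. Since $J/T$ is bounded, $\limsup\mathbb EJ/T\le pf$. We conclude that
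$$\liminf_{T\to\infty}\frac1T\,\mathbb E\int_0^T\ell(X_t-\hat X_t)\,dt\ \ge\ \beta+f\min\{h(\beta),0\}.\tag{21}$$

**General penalties.** Apply (21) to $\ell_q=\min\{\ell,q\}$, and write $h_q$ for the corresponding function. The constants $(\ell_q)_\infty$ increase to $\ell_\infty$, so each $\beta<\ell_\infty$ is allowed for large $q$. The iterates (5) increase with $q$, and hence so does $h_q(\beta)$.

Suppose (4) holds. Exchanging the increasing limits in $n$ and $q$ shows that the truncated versions of $a_i$ and $\lambda_i$ increase to $a_i$ and $\lambda_i$. By (8), $h_q(\beta)\uparrow h(\beta)$. Thus (21) holds for $\ell$, and Theorem 2(a) follows from (19).

Suppose instead that (4) fails. Then $\ell_\infty=\infty$, by (18) and $\mathbb EL<\infty$. Since $P_t\ell_q(0)$ is nondecreasing in $t$ and $L\ge Y_0+Y_M$, we have $K_L\ell_q\ge K_{Y_0}\ell_q+K_{Y_M}\ell_q$. The last two terms have equal means. Every threshold scheme has $D_M\ge L$, so
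$$h_q(0)/p\ \ge\ \mathbb E[K_L\ell_q-K_{Y_0}\ell_q]\ \ge\ \tfrac12\,\mathbb E[K_L\ell_q]\to\infty.$$
Concavity gives $h_q(\beta)\ge\frac12h_q(0)+\frac12h_q(2\beta)\to\infty$ for each $\beta$. By (21), $\ell_{\rm opt}\ge\beta$ for every $\beta$, so $\ell_{\rm opt}=\infty$.

**Attainment.** Consider bounded thresholds that are a fixed function of $(\xi_{i-1},\xi_{i-2},\dots)$. By the strong Markov property, we may construct the system from i.i.d. copies $Z^0,Z^1,\dots$ of $X$, using $Z^j$ as the innovation on $[S_{n_j},S_{n_{j+1}}]$.

The pair $(C_j,\ S_{n_{j+1}}-S_{n_j})$ is then a fixed function of $Z^j$, $Z^{j+1}$ and the channel shifted by $n_j$. The product of an ergodic shift with an i.i.d. shift is ergodic, so these pairs form a stationary ergodic sequence. They are integrable by Lemma 2, and $Y_{n_j}/j\to0$ almost surely.

By the ergodic theorem, the sampling rate is almost surely $1/(p\,\mathbb ES_M)$, and the time-average penalty converges almost surely to $\mathbb EC/\mathbb ES_M$. Together with (19), this proves Theorem 2(b).

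In this construction, the start-up correction changes only finitely many of the pairs, so it changes neither limit. Appendix B shows that the time averages are uniformly integrable in both cases of Theorem 2(c). This completes the proof of Theorem 2. ∎

### 4.6 Proof of Theorem 3

Take $\beta=e_0$. Let $a(x)=x^2+y-\beta$, $\lambda$ and $u$ be the functions for the lossless channel. By Theorem 2, $u(0)+K_y\lambda=0$.

On the lossy channel, every threshold scheme with bounded thresholds has $S_M\ge My$. The Markov property and Dynkin's formula give
$$\mathbb E[C-\beta S_M]=\mathbb E\int_0^{S_M}a(W_t)\,dt\ \ge\ u(0)+\mathbb E[K_{My}\lambda]\ >\ 0.$$
The last inequality is strict because $\mathbb P(M\ge2)>0$ and $P_t\lambda(0)>0$ for $t>0$. Hence $h(e_0)>0$ for the lossy channel, and $e_\alpha>e_0$.

Now fix $\delta>0$ and a Borel injection $\chi:\mathbb R^2\to[0,\delta)$. Let $\tilde S_i$ be the optimal sampling times for a lossless channel with delay $y+\delta$. For $i\ge1$, send packet $i$ at the unique time $S_i\in[\tilde S_i,\tilde S_i+\delta)$ such that
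$$S_i\equiv\chi(\tilde S_i,W_{\tilde S_i})\pmod\delta.$$
This rule is causal, and $S_{i+1}\ge S_i+y$. From the time $S_i+y$, the receiver recovers $(\tilde S_i,W_{\tilde S_i})$ whether or not the packet is lost. It can therefore switch its estimate to $W_{\tilde S_i}$ at time $\tilde S_i+y+\delta$. This reproduces the lossless system with delay $y+\delta$, whose error is $(1+\delta/y)e_0$ by Brownian scaling. ∎

### 4.7 Discussion

**Special case 1: i.i.d. channels.** The threshold is then a constant. In the setting of [5], equation (7) becomes
$$\bar a(r)=(1-\alpha)\big(r^2/3+\mathbb EY-\beta\big)+\alpha\,\mathbb E\big[Q_Y(\bar a)^+(r)\big].$$
This recovers the optimality of a constant threshold. It also covers the lognormal delays simulated in [5], which are not bounded away from zero. For $\alpha=0$, we get $v^2=3(\beta-\mathbb EY)$, and $h(\beta)=0$ becomes $\mathbb E[((W_Y^2-v^2)^+)^2]=v^4$. This is equivalent to the threshold equation of [1].

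**Special case 2: finite memory.** The optimal thresholds may depend on channel records from before time $0$. A sampler that stores only the last $k$ records can use $\mathbb E^{\rm s}[w_i\mid\xi_{i-k},\dots,\xi_{i-1}]$ for $i>k$, and zero before that. These thresholds are bounded, and they converge to $w_i$ as $k\to\infty$ by martingale convergence. By Lemma 2(b) and Section 4.5, their almost sure long-run penalty and rate converge to those of the optimal scheme.

**Future directions.** As in [5], the channel advances once per packet, and only one packet is in flight at a time. Our proof does not cover a channel whose state changes while the sampler waits. It also relies on the isotropy of the source and the penalty.

## 5 Conclusion

For every stationary ergodic channel with finite optimal cost, a threshold sampler and the last-sample estimator are jointly optimal. Channel memory enters through an index that determines the threshold, and a rate constraint changes only the level at which that index is read. The receiver gains nothing from silence, although it can gain from the timing of visible losses.

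## A Proofs of Lemmas 1 and 2

*Proof of Lemma 1.* The growth assumption gives constants $c$ and $k$ such that $\ell(xr)\le cx^k(1+\ell(r))$ for all $x\ge1$. In particular, $\gamma_R$ is bounded on $[0,2]$.

For $t\ge2$, both $s_t$ and $\max\{1,e^{\theta t}\}$ are at most a constant times $s_{t-1}$. Also, $\ell(s_{t-1})\,\mathbb P(|\zeta|\ge1)\le P_{t-1}\ell(0)$. Hence $\gamma_R(t)\le c_R(1+P_{t-1}\ell(0))$. Since $P_t\ell(0)$ is nondecreasing in $t$, we have $P_{t-1}\ell(0)\le\min\{K_t\ell,\ P_t\ell(0)\}$. Both claims follow. ∎

*Proof of Lemma 2(a).* In epoch $0$, the error is $X_t$. Raising a threshold, or starting to wait later, can only delay the hitting time in (3). Monotonicity follows by induction on $i$.

Now condition on $\xi$. There are $M$ waiting periods. During each, $|X_t|\le R$, and the mean exit time from $\mathcal B_R$ is bounded uniformly in the starting point. The waiting periods therefore contribute at most a constant times $M$ to $\mathbb E[C+S_M\mid\xi]$.

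The rest of $[0,D_M]$ consists of busy periods of total length $L$. Each starts at a stopping time and has a deterministic length. The increments of $W$ over these periods therefore concatenate to a Wiener process $\tilde W$. Every waiting period of positive length ends at a point of norm at most $R$. Hence, after $t$ units of busy time,
$$|X|\le\max\{1,e^{\theta t}\}R+\sup_{s\le t}\Big|\int_s^te^{\theta(t-r)}\,d\tilde W_r\Big|.$$
As $s$ decreases from $t$, the integral has independent symmetric increments. By Lévy's inequality, the supremum exceeds $x$ with probability at most $2\,\mathbb P(s_t|\zeta|>x)$. The mean penalty accumulated in busy periods is thus at most $2\int_0^L\gamma_R(t)\,dt$, and Lemma 1 completes the proof. ∎

*Proof of Lemma 2(b).* Suppose $w_i^{(n)}\to w_i$ almost surely for each $i$. We show by induction that $S_i^{(n)}\to S_i$ for $i\le M$.

Any finite limit point $s$ of $S_i^{(n)}$ satisfies $s\ge S_{i-1}+B_{i-1}$ and $|X_s|\ge w_i$. Hence $s\ge S_i$.

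Conversely, $X$ started on or outside a sphere enters the open exterior of that sphere immediately. By the strong Markov property, there are almost surely times $t>S_i$, arbitrarily close to $S_i$, with $|X_t|>w_i$. For each such $t$, we have $S_i^{(n)}\le t$ for large $n$.

Thus $S_M$ and $C$ converge almost surely. By part (a), they are dominated by their integrable values under the constant threshold $R$. ∎

## B Uniform Integrability in Theorem 2(c)

Let $R\ge1$ bound the thresholds. For any $c>0$,
$$\int_0^T\ell(X_t-\hat X_t)\,dt\le\int_0^{Y_0}\ell(X_t)\,dt+\sum_{j\le cT}C_j+\sum_{j>cT}C_j\,1\{S_{n_j}\le T\}.$$
The first term is integrable. By Lemma 2, $C_j$ is at most the cost of the constant threshold $R$ applied to the innovation and channel of epoch $j$. These bounds are integrable and identically distributed. The second term divided by $T$ is therefore uniformly integrable for $T\ge1$.

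It remains to choose $c$ so that the mean of the third term tends to zero. Let $\Phi_j$ be the shift of $c_R'(M+L+K_L\ell)$ to epoch $j$. By Lemma 2, that mean is at most
$$\sum_{j>cT}\mathbb E\big[\Phi_j\,\mathbb P(S_{n_j}\le T\mid\xi)\big].\tag{22}$$

*Regular channels.* Conditioning successively on blocks of $k$ packets gives a constant $\eta<1$ such that
$$\mathbb E^{\rm s}\big[e^{-(B_0+\dots+B_{n-1})}\ \big|\ (Y_i,B_i,F_i)_{i\ge n}\big]\le\eta^{\lfloor n/k\rfloor}.$$
We have $n_j\ge j$ and $S_n\ge B_0+\dots+B_{n-1}$. On $\{n_j=n\}$, the variable $\Phi_j$ is a function of $(Y_i,B_i,F_i)_{i\ge n}$. Summing over successful indices $n$ and using $\mathbb P\le p^{-1}\mathbb P^{\rm s}$, we bound (22) by
$$\mathbb E[\Phi_0]\,e^T\sum_{n>cT}\eta^{\lfloor n/k\rfloor}.$$
This tends to zero when $c$ is large.

*Arbitrary channels with the start-up correction.* If $B_0+\dots+B_{n_j-1}>T$, the probability in (22) is zero. Otherwise, the correction applies to the first packet of every epoch $k$ with $2T/b\le k<j$. Each such epoch lasts at least until $Z^k$ first reaches the unit sphere.

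These hitting times are positive, i.i.d. and independent of $\xi$. Let $\eta<1$ be their Laplace transform at $1$. Markov's inequality gives
$$\mathbb P(S_{n_j}\le T\mid\xi)\le e^T\eta^{\,j-\lceil2T/b\rceil}.$$
Since $\mathbb E\Phi_j=\mathbb E\Phi_0<\infty$, the sum (22) again tends to zero when $c$ is large. ∎
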